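\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\underline{\em Proof:}\quad}{\ $\blacksquare$\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathfrak G}
\newcommand{\h}{\mathfrak h}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\p}{\partial}
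\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Complete integrability and quantization\\ of the generalized model of interacting tops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ${\rm gl}_{NM}$ model of interacting tops attached to a solution of the associative Yang--Baxter equation. For elliptic and trigonometric $R$-matrices we prove that the spectral invariants form a Liouville integrable system on every coadjoint orbit. For rational $R$-matrices this can fail, and we prove degenerate integrability, again on every orbit. In all three cases we quantize all spectral invariants to commuting differential operators, with spins in an arbitrary representation. The Lax matrix may have any number of poles.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the ${\rm gl}_{NM}$ model of Grekov, Sechin and Zotov \cite{GSZ}. Its variables are the positions $q_i$ and momenta $p_i$ of $M$ particles, and a spin matrix $S=\sum E_{ij}\otimes S^{ij}$ of size $n=NM$ with $N\times N$ blocks $S^{ij}$. The Hamiltonian is
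\begin{equation}\label{ham}
\cH=\frac12\sum_i p_i^2+\frac12\sum_i\tr\big(m(0)\,S^{ii}\otimes S^{ii}\big)
+\sum_{i<j}\tr\big(r'_{21}(q_{ij})\,P\,(S^{ij}\otimes S^{ji})\big).
\end{equation}
Here $q_{ij}=q_i-q_j$, $P$ is the permutation operator, and $r$, $m$ come from the expansion
\begin{equation}\label{expansion}
R^u(z)=u^{-1}+r(z)+u\,m(z)+O(u^2)
\end{equation}
of a solution of the associative Yang--Baxter equation. The nonzero Poisson brackets are
\begin{equation}\label{brackets}
\{p_i,q_j\}=\delta_{ij},\qquad \{\tr SX,\tr SY\}=\tr S[X,Y],
\end{equation}
and one imposes the constraints $\tr S^{11}=\dots=\tr S^{MM}$. The case $M=1$ is an Euler--Arnold top, and $N=1$ is the spin Calogero--Moser model. A spin matrix of rank one gives $M$ interacting ${\rm gl}_N$ tops, a system that goes back to Polychronakos \cite{Poly}.

\paragraph{Classical model.}
The main results of \cite{GSZ} are a Lax pair for (\ref{ham}) and a classical $r$-matrix. They imply that the spectral invariants $\tr L^k(z)$ are in involution. The Lax pair was extended to several poles in \cite{TZ}, and to the root system $BC$ in \cite{DZ}. Liouville integrability also requires enough of the invariants to be independent, and \cite{GSZ} does not treat this question.

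Some cases are covered by other work. The elliptic model is a Hitchin system \cite{ZL}, so it falls under the theory of meromorphic Higgs bundles on smooth curves; see \cite{Mar} for generic orbits and \cite{LL} for arbitrary ones. For $N=1$, Li and Nie \cite{LN} proved Liouville integrability on generic symplectic leaves. We know of no result that covers the general trigonometric and rational $R$-matrices.

\paragraph{Quantum model.}
Quantization was left as a problem in \cite{GSZ}. The closest result is due to Chalykh and Matushko \cite{ChM}. Using Dunkl operators, they construct $M$ commuting Hamiltonians for elliptic and trigonometric $R$-matrices when every top carries the representation $\C^N$. A relativistic analogue is given in \cite{MZ}. For arbitrary representations there are results in the boundary cases $N=1$ \cite{ER,RST} and $M=1$ \cite{FFR,KT}. The general quantization of Hitchin systems on smooth curves is due to Beilinson and Drinfeld \cite{BD}.

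\paragraph{Purpose of the paper.}
We prove the following for any number of poles of the Lax matrix.
\begin{itemize}
\item For every elliptic or trigonometric $R$-matrix and all coadjoint orbits, the number of independent spectral invariants is half the dimension of the phase space (Theorem \ref{thm:classical}).
\item For every rational $R$-matrix and all coadjoint orbits, the model is degenerately integrable (Theorem \ref{thm:classical}). The spectral invariants alone are insufficient for Yang's $R$-matrix, and sufficient for the 11-vertex tops (Section \ref{sec:rat}).
\item For every $R$-matrix, all spectral invariants lift to commuting differential operators, with spins in an arbitrary representation (Theorem \ref{thm:quantum}).
\end{itemize}
These theorems use neither the Fourier symmetry nor the condition on partial traces imposed in \cite{GSZ}. When those two conditions hold, we show that the commuting family contains the symmetrically ordered Hamiltonian (\ref{ham}). In particular, the quantum tops are integrable with spins in any symmetric power of $\C^N$.

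The proofs rest on one associative algebra, generated by the matrix elements of $R$. It is a self-dual order over a cubic curve. The link between the associative Yang--Baxter equation and such curves and orders is due to Polishchuk \cite{Pol,Pol2}; see also \cite{BK}. We derive what we need directly, without a classification of $R$-matrices. Our use of flags to prove isotropy is modelled on Ginzburg's treatment of the global nilpotent cone \cite{Gin}. The quantization adapts the method of \cite{FFR,BD}.

\section{Lax equations}

\subsection{$R$-matrix properties}

Throughout, $R^u_{12}(z)$ is a meromorphic function on $\C^2$ with values in $\Mat_N^{\otimes2}$. It satisfies the associative Yang--Baxter equation
\begin{equation}\label{aybe}
R^u_{12}(x)R^v_{23}(y)=R^v_{13}(x+y)R^{u-v}_{12}(x)+R^{v-u}_{23}(y)R^u_{13}(x+y),
\end{equation}
the skew-symmetry and unitarity conditions
\begin{equation}\label{skew}
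R^u_{12}(z)=-R^{-u}_{21}(-z),\qquad R^u_{12}(z)R^u_{21}(-z)=\wp(u)-\wp(z),
\end{equation}
and the condition
\begin{equation}\label{poles}
R^u(z)-1/u-P/z\quad\text{is holomorphic at }(0,0).
\end{equation}
We call $R$ elliptic, trigonometric or rational according as $\wp$ is the Weierstrass function, $c^2/\sinh^2(cz)$, or $1/z^2$. The class includes the Baxter--Belavin matrix, the trigonometric solutions classified in \cite{Pol}, and the rational solutions listed in \cite{GSZ}. The two further properties used in \cite{GSZ},
\begin{equation}\label{extra}
R^u(z)P=R^z(u),\qquad \tr_1R^u_{12}(z)=\tr_2R^u_{12}(z)\ \text{ is scalar},
\end{equation}
are assumed only where we say so.

Let $C$ be the projective cubic parametrized by $(\wp(z),\wp'(z))$. It is smooth, nodal or cuspidal in the three cases. The form $dz$ is regular and nonzero at smooth points. It has simple poles with opposite residues on the two branches of a node, and a double pole at a cusp.

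Fix generic marked points $z_1,\dots,z_s$. Precisely, for $a\ne a'$ we require that $z_a-z_{a'}$ is not a period of $\wp$ and that $uR^u(z)$ is holomorphic at $(0,z_a-z_{a'})$. Attach a spin matrix $S_a$ to each point, and put $H_i=E_{ii}\otimes1_N$ and $\h={\rm span}(H_i)$. The Lax matrix is
\begin{equation}\label{lax}
L(z)=\sum_ip_iH_i+\sum_a\tr_2\big(\br(z-z_a)(1\otimes S_a)\big),
\end{equation}
where $\br(z)\in\Mat_n^{\otimes2}$ is
\[
\br(z)=\sum_iE_{ii}\otimes E_{ii}\otimes r(z)+\sum_{i\ne j}E_{ij}\otimes E_{ji}\otimes R^{q_{ij}}(z).
\]
The constraints are
\begin{equation}\label{constr}
h_1=\dots=h_M=:\nu,\qquad h_i=\sum_a\tr S_a^{ii}.
\end{equation}
Under (\ref{extra}), the case $s=1$, $z_1=0$ is the Lax matrix of \cite{GSZ}. By \emph{spectral invariants} we mean the Laurent coefficients of $\tr L^k(z)$, $k\ge1$, at the marked points.

We let $q$ vary in a small ball $U\subset\C^M$ near the origin, disjoint from the hyperplanes $q_i=q_j$. Involutivity and independence of spectral invariants then extend to all $q$ by analytic continuation.

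\subsection{The algebra of Lax matrices}

Put
\[
\G_N=\bigoplus_a\Mat_N(\C((z-z_a))),\qquad \la X,Y\ra=\sum_a\Res_{z=z_a}\tr(XY)\,dz .
\]
We identify a meromorphic function with the collection of its expansions. For $X\in\G_N$ and small $u\neq0$ let
\[
\mathsf R^u(X)=\sum_a\Res_{w=z_a}\tr_2\big(R^u_{12}(z-w)X_2(w)\big)\,dw ,
\]
and define $\mathsf r(X)$ in the same way from $r$. Both functions depend only on the polar parts of $X$, and have the same polar parts as $X$. Let $B^u$ be the image of $\mathsf R^u$ and $W$ the image of $\mathsf r$. Set
\[
e(z)=N^{-1}\tr_2r_{12}(z-z_1)\in W,\qquad B^0=\C\cdot1\oplus\{X\in W:\la X,1\ra=0\}.
\]
Note that $\la e,1\ra=1$. All $B^u$ are closed under $d/dz$, and $e'\in B^0$.

By (\ref{expansion}), $\mathsf R^u(X)=\la X,1\ra/u+\mathsf r(X)+O(u)$. Hence $B^u$ has a basis that is holomorphic in $u$, including at $u=0$. It consists of
\[
E^u=uN^{-1}\tr_2R^u_{12}(z-z_1)=1+ue+O(u^2)
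\]
and the elements $\mathsf R^u(X)$, where $X$ runs over a basis of the polar parts with $\la X,1\ra=0$. So membership in $B^u$ passes to limits in holomorphic families of bounded pole order.

Let $\cO$ be the ring of regular functions on $C\setminus\{z_1,\dots,z_s\}$.

\begin{prop}\label{prop:Bu}
For all small $u,v$, including zero:
\begin{enumerate}
\item[(a)] $B^uB^v\subset B^{u+v}$;
\item[(b)] $\la B^u,B^{-u}\ra=0$ and $\la W,W\ra=0$;
\item[(c)] if $b(u)\in B^u$ is holomorphic, then $\p_ub-eb$ and $\p_ub-be$ lie in $B^u$;
\item[(d)] $\cO\cdot1\subset B^0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Exchanging the spaces 1 and 2 in (\ref{aybe}) and using skew-symmetry gives
\[
R^u_{12}(z-w)R^v_{13}(z-w')=R^v_{23}(w-w')R^{u+v}_{12}(z-w)-R^{u+v}_{13}(z-w')R^{-u}_{23}(w-w').
\]
Let $u,v,u+v\ne0$. Expand in $w$ near $z_a$ and in $w'$ near $z_{a'}$, after multiplying by $w-w'$ if $a=a'$. All Taylor coefficients on the right lie in $B^{u+v}\otimes\Mat_N^{\otimes2}$. Hence so do those of $R^u_{12}R^v_{13}$, whose matrix elements in the spaces 2, 3 span $B^uB^v$. The other cases follow by passing to the limit.

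(b) The function $\tr_1\big(R^u_{12}(z-w)R^{-u}_{13}(z-w')\big)$ has residues $R^{-u}_{23}(w-w')$ at $z=w$ and $R^u_{32}(w'-w)$ at $z=w'$. They cancel by skew-symmetry. Integrate over small circles around the marked points and expand in $w,w'$. The same argument applies to $r$, and the case $u=0$ is a limit.

(c) By (a), $\big(b(u+v)-E^vb(u)\big)/v\in B^{u+v}$. Let $v\to0$, and repeat with $E^v$ on the right.

(d) By (\ref{skew}), $R^u_{12}(z)R^{-u}_{12}(z)=\wp(z)-\wp(u)$. So (a) gives $\wp(z-z_a)\in B^0$. These functions and their derivatives generate $\cO$. Indeed, by Riemann--Roch it remains to obtain a nonzero residue at each $z_a$ with $a>1$, and $\wp(z-z_a)\wp^{(j)}(z-z_1)$ has one for some $j$.
\end{proof}

We now pass to $n\times n$ matrices. Write $\G=\G_n$, and let $\G^+\subset\G$ consist of the elements without poles. Put
\[
B=\bigoplus_{i,j}E_{ij}\otimes B^{q_{ij}},\qquad e_i=E_{ii}\otimes e,\qquad \be=\sum_ie_i .
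\]
Let $W_q$ be obtained from $B$ by replacing each diagonal block $B^0$ with $W$. Then
\begin{equation}\label{split}
\G=W_q\oplus\G^+,\qquad \la W_q,W_q\ra=0,\qquad W_q\subset B+{\rm span}(e_i),\qquad \la e_i,H_j\ra=\delta_{ij}.
\end{equation}

\begin{prop}\label{prop:B}
\begin{enumerate}
\item[(a)] $B$ is an $\cO$-algebra with $B\cap\G^+=\h$, $B^\perp=B$ and $\tr B\subset\cO$.
\item[(b)] The derivations $\nabla_i=\p_{q_i}-\ad e_i$ and $\ad\be$ preserve the holomorphic sections of $B$.
\item[(c)] The Lax matrices satisfying (\ref{constr}) are exactly the elements of $B+\C\be$ with at most simple poles. Moreover $L\in B+\nu\be$ and $p_i=\la e_i,L\ra$.
\end{enumerate}
\end{prop}

\begin{proof}
Everything follows at once from Proposition \ref{prop:Bu} and the definitions, except the last two claims of (a).

Let $X\perp B$, and write $X=b+\sum y_ie_i+X_+$ with $b\in B$ and $X_+\in\G^+$. Pairing with $H_i$ gives $y_i=0$, so $X_+\perp B$. The polar parts of elements of $B$ are all the polar parts orthogonal to $\h$. Hence $X_+\in\h\subset B$.

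Finally, $\tr B$ is orthogonal to $\cO$, because $\cO\cdot1\subset B$. The ring $\cO$ is its own orthogonal complement in $\bigoplus_a\C((z-z_a))$, by Serre duality on $C$.
\end{proof}

For a vector field $\delta$ tangent to the constraints, with $\delta\nu=0$, put
\[
\nabla_\delta=\delta-\sum_i\delta(q_i)\ad e_i .
\]
Proposition \ref{prop:B} gives $\nabla_\delta L\in B$ and $[L,B]\subset B$.

\subsection{Lax pairs for all flows}

The next statement is of Adler--Kostant--Symes type. It recovers the Lax equation and the involutivity of \cite{GSZ} under our assumptions.

\begin{prop}\label{prop:lax}
Let $I=\Res_{z=z_a}(z-z_a)^j\tr L^k\,dz$ and $\delta=\{I,\cdot\}$. Let $X\in\G$ be $k(z-z_a)^jL^{k-1}$ at $z_a$ and zero at the other marked points. Write $X=X_-+X_+$ according to (\ref{split}), and $X_-=b+\sum y_ie_i$ with $b\in B$. Then, on the constraints,
\begin{equation}\label{laxeq}
\delta L=[L,X_+]=[X_-,L],\qquad \nabla_\delta L=[b,L].
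\end{equation}
In particular, the spectral invariants are in involution on the constraints.
\end{prop}

\begin{proof}
We have $dI=\la X,dL\ra$ and $[X,L]=0$. The function $I$ is invariant under conjugation by $\exp\h$, so $\delta h_i=0$. Varying $p$ and $S_a$, and using (\ref{split}), we find
\[
\delta q_i=\la X,H_i\ra=y_i,\qquad \delta S_a=[S_a,X_+(z_a)].
\]
Thus $\delta L-[L,X_+]=\nabla_\delta L-[b,L]$ lies in $B$ and has no poles. So it lies in $\h$, and it suffices to show that it is orthogonal to each $e_i$.

Put $\zeta=\sum y_le_l$. Since $[X,L]=0$ and $\nabla_iL\in B$,
\[
\la e_i,\delta L\ra=\delta p_i=-\la X,\p_{q_i}L\ra=-\la X,\nabla_iL\ra=-\la\zeta+X_+,\ \p_{q_i}L-[e_i,L]\ra .
\]
Now $\p_{q_i}L\in\G^+$, $\la e_l,\p_{q_i}L\ra=\p_{q_i}p_l=0$ and $[\zeta,e_i]=0$. The only remaining term is $\la X_+,[e_i,L]\ra=\la e_i,[L,X_+]\ra$, as required.
\end{proof}

\section{Complete integrability}

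Let $\mathbb O_1,\dots,\mathbb O_s\subset\Mat_n$ be arbitrary conjugacy classes. They need not be semisimple or regular. The space $Y=U\times\C^M\times\prod_a\mathbb O_a$ is symplectic. The torus $\exp\h/\C^*$ acts on it by conjugation, with moment map $(h_i-h_j)$.

Let $\Sigma$ be a connected component of the part of the constraint surface where this action is free. At the excluded points all $S_a$ are block diagonal for some partition of the particles, and the model splits into smaller ones. The reduced phase space $\cM$ is the quotient of $\Sigma$ by the torus, and
\[
\dim\cM=\dim\Sigma-(M-1)=2+\sum_a\dim\mathbb O_a .
\]
Functions on $\cM$ are treated as invariant functions on $\Sigma$.

\begin{theorem}\label{thm:classical}
Let $d$ be the number of functionally independent spectral invariants on $\cM$.
\begin{enumerate}
\item[(1)] If $R$ is elliptic or trigonometric, every submanifold of $\Sigma$ on which the spectral invariants are constant is isotropic. Consequently $d=\frac12\dim\cM$, and the model is Liouville integrable.
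\item[(2)] If $R$ is rational, there are $\dim\cM-d$ independent functions on $\cM$ that Poisson commute with all spectral invariants. They are rational in $p$ and $S_a$, and meromorphic in $q\in U$.
\end{enumerate}
\end{theorem}

Part (2) is degenerate integrability in the sense of \cite{Resh}. In the proof we write the symplectic form on a level set as a sum of residues on $C$, and examine the residues one at a time. The local linear algebra is in the Appendix.

\medskip
\begin{proof}
Let $F\subset\Sigma$ be a connected submanifold on which the spectral invariants are constant. Let $\delta,\delta'$ be holomorphic vector fields on $F$. They extend to derivations of the algebraic closure $\kk$ of the field of meromorphic functions on $F$. We extend scalars from $\C$ to $\kk$ in $\G$, $B$, $\cO$ and $C$. Then $\nabla=\nabla_\delta$ and $\nabla'=\nabla_{\delta'}$ are derivations of $B$.

\medskip\noindent{\bf 1. Rational sections.}
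Put $f=\sum_a\wp(z-z_a)$. The filtration by pole order shows that $B$ and $\cO$ are free $\kk[f]$-modules of ranks $2sn^2$ and $2s$. So $\cB=\kk(C)\otimes_\cO B$ has dimension $n^2$ over $\kk(C)$. Its expansions at any $z_a$ span $\Mat_n(\kk((z-z_a)))$ over $\kk((z-z_a))$. Hence $\cB$ is central simple, and $\cB\cong\Mat_n(\kk(C))$ by Tsen's theorem.

The derivation $\ad L$ of $\cB$ is inner, so the traceless part $A$ of $L$ lies in $\cB$. The coefficients of its characteristic polynomial are rational functions on $C$ whose Laurent coefficients are constant on $F$. They therefore lie in $\C(C)$, and the polynomial splits on a finite cover of $C$ defined over $\C$. The derivations $\delta,\delta'$ kill the eigenvalues and preserve every completed local ring of this cover. At a point defined over $\C$ they also preserve the maximal ideal.

As $\tr L$ is constant on $F$, we have $\nabla L=\nabla A$. By the Appendix there are $\xi,\xi'\in\cB$ with $\nabla L=[\xi,L]$ and $\nabla'L=[\xi',L]$. Put
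\[
\Omega=\Omega(A)=\tr\big(L[\xi,\xi']\big)\in\kk(C).
\]

\medskip\noindent{\bf 2. Marked points.}
The symplectic form is
\[
\omega(\delta,\delta')=\sum_a\tr\big(S_a[\eta_a,\eta'_a]\big)+\sum_i\big(\delta p_i\,\delta'q_i-\delta'p_i\,\delta q_i\big),
\]
where $\delta S_a=[\eta_a,S_a]$ and $\delta'S_a=[\eta_a',S_a]$. Let $\zeta=\sum\delta(q_i)e_i$ and $\zeta'=\sum\delta'(q_i)e_i$, so that $\delta L=[\xi+\zeta,L]$ and $\delta'L=[\xi'+\zeta',L]$.

The eigenvalues of $L$ at $z_a$ are Puiseux series with complex coefficients. Apply Lemma \ref{lem:local}(i) to $(z-z_a)L$ with the entrywise derivations $\delta,\delta'$. It gives
\[
\Res_{z=z_a}\tr\big(L[\xi+\zeta,\xi'+\zeta']\big)\,dz=\tr\big(S_a[\eta_a,\eta'_a]\big).
\]
Since $[\zeta,\zeta']=0$, the trace on the left equals $\Omega+\tr(\zeta\,\delta'L)-\tr(\zeta'\delta L)$. Also $\la\zeta,\delta'L\ra=\sum\delta q_i\,\delta'p_i$. Summing over $a$ and using the residue theorem, we get
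\begin{equation}\label{residues}
\omega(\delta,\delta')=\sum_a\Res_{z_a}\Omega\,dz=-\sum_{x\notin\{z_a\}}\Res_x\Omega\,dz .
\end{equation}
Here $\Res_x$ is summed over the branches at $x$.

\medskip\noindent{\bf 3. Smooth points.}
For an unmarked point $x$, let $\Lambda_x$ be the completion of $B$ at $x$. It is self-dual for the pairing $\Res_x\tr(XY)\,dz$. To see this, note that $\la X,Y\ra$ is minus the sum of these local pairings. As $B$ is an $\cO$-module, the Chinese remainder theorem shows that the sum vanishes for all $Y\in B$ only if every term does. So the duals of the $\Lambda_x$ are the completions of the lattice $B^\perp\cap\cB=B$.

Let $t$ be a local parameter on each branch at $x$. The algebra $\Lambda_x$ preserves a lattice. So in a suitable basis it lies in $\Gamma$, the product of the rings $\Mat_n(\kk[[t]])$ over the branches. It then contains the dual of $\Gamma$, which is
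\begin{equation}\label{duals}
\Gamma\ \text{ at a smooth point},\qquad t\Gamma\ \text{ at a node},\qquad t^2\Gamma\ \text{ at a cusp}.
\end{equation}

We use the following fact, checked by taking commutators with matrix units. Let $\cQ\subset\Mat_n(\kk[[t]])$ be the ring of matrices that are block upper triangular modulo $t$, for given block sizes. Then a traceless $X$ with $[X,\cQ]\subset\cQ$ belongs to $\cQ$.

At a smooth point $\Lambda_x=\Gamma$, and $\ad A$, $\nabla$, $\nabla'$ preserve this ring. Hence $A\in\Gamma$, and $\nabla=\delta+\ad\gamma$, $\nabla'=\delta'+\ad\gamma'$ with $\gamma,\gamma'\in\Gamma$. By Lemma \ref{lem:local}(i), applied on the cover of Step 1, $\Omega$ is regular at $x$. So smooth points do not contribute to (\ref{residues}).

\medskip\noindent{\bf 4. The node.}
By (\ref{duals}), $\bar\Lambda=\Lambda_x/t\Gamma$ is a subalgebra of $\Mat_n(\kk)\times\Mat_n(\kk)$. It is self-dual for the form $\tr X_+Y_+-\tr X_-Y_-$. Let $Q_\pm$ be its two projections. Self-duality gives $\bar\Lambda\cap(\Mat_n\times0)=Q_+^\perp\times0$, and similarly on the other side.

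We claim that $Q_\pm$ are algebras of block triangular matrices. The space $Q_+^\perp$ is an ideal of $Q_+$, and all powers of its elements are traceless. It is therefore nilpotent and acts by zero on the composition factors of the $Q_+$-module $\kk^n$. Let $Q\supset Q_+$ be the stabilizer of a composition series. Then $Q_+^\perp\subset Q^\perp$, so $Q_+=Q$. The same holds for $Q_-$.

It follows that $\bar\Lambda$ is the preimage of the graph of an isomorphism
\[
\theta:Q_+/Q_+^\perp\longrightarrow Q_-/Q_-^\perp
\]
between the algebras of diagonal blocks. Pairing with $(1,1)$ shows that $\theta$ preserves traces.

The projections of $\Lambda_x$ to the two branches are rings $\cQ_\pm$ as in Step 3. They are preserved by $\ad A$, $\nabla$, $\nabla'$, and also by the entrywise derivations, since the node is defined over $\C$. So $A,\gamma,\gamma'\in\cQ_\pm$ on each branch. By Lemma \ref{lem:local}, $\Omega$ is regular there, and its value at $t=0$ is $\Omega(\bar A_\pm)$, where $\bar A_\pm$ is the image of $A$ in $Q_\pm/Q_\pm^\perp$.

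Because $\nabla$, $\nabla'$ and $\ad A$ preserve $\Lambda_x$, the map $\theta$ intertwines the induced derivations, and $\theta(\bar A_+)-\bar A_-$ is central. This central element is killed by $\nabla$ and $\nabla'$, since $\nabla A,\nabla'A\in\Lambda_x$. Hence $\Omega(\bar A_+)=\Omega(\bar A_-)$. The residues of $dz$ on the two branches are opposite, so the node does not contribute to (\ref{residues}).

Thus $F$ is isotropic in the elliptic and trigonometric cases. For a generic level set this gives $\dim\Sigma-d\le\frac12\dim Y$, that is, $d\ge\frac12\dim\cM$. The opposite inequality follows from involutivity. This proves (1).

\medskip\noindent{\bf 5. The cusp.}
Let $R$ be rational. We first construct the additional integrals, working over $\C$.

For each $j\geq1$, the algebras $B/f^jB$ form a holomorphic vector bundle of finite rank over $U$. The $\nabla_i$ define a flat connection on it, acting by derivations. Parallel transport identifies all fibres with one algebra $B_j$. The action of $\ad L$ then gives a map
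\[
\sigma_j:\Sigma\to{\rm End}(B_j),
\]
which is affine in $p,S_a$ and holomorphic in $q$.

The connected algebraic group $B_j^\times$ acts on ${\rm End}(B_j)$ by conjugation. Let $Z_j$ be the Zariski closure of $B_j^\times\cdot\sigma_j(\Sigma)$. It is irreducible. By Rosenlicht's theorem \cite{Ros}, finitely many rational invariants separate the orbits in an invariant dense open set $Z_j^\circ\subset Z_j$. After shrinking $Z_j^\circ$, the common kernel of their differentials is the tangent space to the orbit. The set $\sigma_j^{-1}(Z_j^\circ)$ is nonempty, hence open and dense in $\Sigma$.

Let $\mathcal F$ consist of the spectral invariants and the pullbacks of these rational invariants for all $j$. By (\ref{laxeq}), the spectral flows move $\sigma_j$ along orbits. So does the torus, since $\h\subset B$. Therefore all functions in $\mathcal F$ descend to $\cM$ and commute with the spectral invariants.

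By Baire's theorem, we may choose a point that lies in every $\sigma_j^{-1}(Z_j^\circ)$ and at which the spectral invariants and $\mathcal F$ both have maximal rank. Let $F$ be the level manifold of the spectral invariants near this point. The $\omega$-orthogonal complement $(TF)^\perp$ in $TY$ is spanned by the spectral flows and the torus directions. It has dimension $d+M-1$ and is contained in the kernel of $d\mathcal F$ on $T\Sigma$.

Conversely, let $\delta$ be a vector field on $F$ that kills $\mathcal F$, and let $\delta'$ be any vector field on $F$. Then $\delta\sigma_j$ is tangent to the orbit for every $j$. So, over $\kk$, there is $b\in B$ such that
\[
\Delta=\nabla L-[b,L]=[\xi-b,L]\quad\text{satisfies}\quad[\Delta,B]\subset f^jB .
\]
At the cusp $f\in t^2\kk[[t]]$ and $t^2\Gamma\subset\Lambda_x\subset\Gamma$. As $\Delta$ is traceless, we get $\Delta\in t^{2j-2}\Gamma$. Now
\[
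\Omega=\tr(\xi\nabla'L)=\tr(b\,\nabla'L)-\tr(\xi'\Delta).
\]
The first term has no residue at the cusp, because $\Lambda_x$ is isotropic. The second has none when $j$ is large, because $\xi'$ does not depend on $j$. By (\ref{residues}) and Step 3, $\omega(\delta,\delta')=0$.

So the kernel of $d\mathcal F$ equals $(TF)^\perp$, and $\mathcal F$ has rank $\dim\Sigma-(d+M-1)=\dim\cM-d$. This proves (2).
\end{proof}

\section{Quantization}

\subsection{Commuting operators}

Let $K$ be the field of meromorphic functions of $q\in\C^M$. Put $\p_i=\p_{q_i}$ and
\[
D=K[\p_1,\dots,\p_M],\qquad \cA=D\otimes U({\rm gl}_n)^{\otimes s}.
\]
Filter $\cA$ by giving degree one to $\p_i$ and to the elements of ${\rm gl}_n$. The symbol of $\p_i$ is $p_i$, and the symbol of $X$ in the $a$-th factor is $\tr XS_a$. Commutators then induce the brackets (\ref{brackets}).

Let $h_i\in\cA$ be the sum of the $s$ copies of $H_i$. The quantum reduction is
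\[
\cA_{\rm red}=\cA^\h/\cI^\h,\qquad \cI=\sum_{i,j}(h_i-h_j)\cA .
\]
For any module $V$ over $U({\rm gl}_n)^{\otimes s}$, it acts on functions of $q$ with values in
\[
V^0=\{v\in V:h_1v=\dots=h_Mv\}.
\]
Since $\ad\h$ is semisimple on $\cA$, the algebra $\cA_{\rm red}$ is also the endomorphism algebra of the right $\cA$-module $\cA/\cI$.

We need the Feigin--Frenkel centre \cite{FF}, in the explicit form of \cite[Sections 3 and 5]{CM}. Write $X[j]=Xt^j$. At the critical level, the central extension of ${\rm gl}_n((t))$ has cocycle $\Res\kappa(X',Y)\,dt$, where
\[
\kappa(X,Y)=-n\tr XY+\tr X\tr Y .
\]
Let $E(t)$ be the matrix of currents. The cited result says the following. For each $k$ there is a series $T_k(t)$, equal to the normally ordered $\tr E(t)^k$ plus normally ordered terms of lower degree in the currents, whose coefficients are central. They act on every smooth module of critical level, and commute with the affine algebra and with each other. For $k=1,2$ no lower terms are needed.

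\begin{theorem}\label{thm:quantum}
Let $R$ satisfy (\ref{aybe})--(\ref{poles}). To each Laurent coefficient $I$ of $\tr L^k(z)$ at a marked point one can assign an element $\hat I\in\cA_{\rm red}$ of degree at most $k$, whose symbol of degree $k$ is the restriction of $I$ to the constraints. All the elements $\hat I$ commute with each other.
\end{theorem}

\begin{proof}
{\bf 1. The module.}
Extend $\G$ by the sum of the critical cocycles at the marked points. Let $\mathbb M$ be the quotient of the enveloping algebra, at the critical level, by the left ideal generated by the series that vanish at all marked points. It is a smooth left module, and also a right module over $U({\rm gl}_n)^{\otimes s}$.

Put $\cN=D\otimes\mathbb M$. The operators $\p_i$ and the Laurent series with coefficients in $K$ act on $\cN$ from the left, and $\cA$ acts from the right. The graded space $\gr\cN$ is the ring of polynomials over $K$ in $p$ and in an element $\mathcal L\in\G$ with at most simple poles. An element $X\in\G$ acts on it as multiplication by $\la X,\mathcal L\ra$.

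\medskip\noindent{\bf 2. The relations.}
Take $B$ over $K$; Proposition \ref{prop:B} remains valid by analytic continuation. Let $B_0=\{b\in B:\la\be,b\ra=0\}$. Let $\{Y_\alpha\}$ consist of a $K$-basis of $B_0$ and the operators $\p_i-e_i$. We claim that
\begin{equation}\label{closure}
[Y_\alpha,Y_\beta]\in B_0 .
\end{equation}

First, the cocycle vanishes on $B+{\rm span}(e_i)$. If $X$ lies in this space, then $X'\in B$. For $Y\in B$ we then have $\la X',Y\ra=0$ and $\tr X',\tr Y\in\cO$, so both terms of the cocycle vanish. On a pair $e_i,e_j$ the cocycle is a combination of residues of the derivatives of $\tr e^2$ and $(\tr e)^2$, so it vanishes too.

It remains to compute ordinary commutators. We have $[\p_i-e_i,\p_j-e_j]=0$. For $b,b_1\in B_0$, the elements $[b,b_1]$ and $[\p_i-e_i,b]=\nabla_ib$ lie in $B$, and
\[
\la\be,[b,b_1]\ra=\la[\be,b],b_1\ra=0,\qquad \la\be,\nabla_ib\ra=\p_i\la\be,b\ra=0 .
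\]
This proves (\ref{closure}).

\medskip\noindent{\bf 3. The quotient.}
Let $J=\sum_\alpha Y_\alpha\cN$. It is a right $\cA$-submodule. The symbols $y_\alpha$ of the $Y_\alpha$ are linearly independent linear forms, because $B\cap\G^+=\h$. We show that they generate $\gr J$.

Suppose $v=\sum Y_\alpha v_\alpha$ with $\deg v_\alpha\le l$ and $\deg v\le l$. The symbols of degree $l$ then satisfy $\sum y_\alpha\bar v_\alpha=0$. Hence $\bar v_\alpha=\sum_\beta y_\beta\bar c_{\alpha\beta}$ with $\bar c_{\alpha\beta}$ antisymmetric of degree $l-1$. Lifting these to $c_{\alpha\beta}\in\cN$, we get
\[
v=\sum_{\alpha<\beta}[Y_\alpha,Y_\beta]\,c_{\alpha\beta}+\sum_\alpha Y_\alpha v'_\alpha,\qquad \deg v'_\alpha\le l-1 .
\]
By (\ref{closure}), this is a presentation of $v$ with a smaller $l$. Repeating, we reach a presentation whose top terms do not cancel, which proves the claim. The same argument shows that $\gr\cI$ is generated by the $h_i-h_j$.

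The equations $y_\alpha=0$ say that $\mathcal L\in B_0^\perp=B+K\be$ and $p_i=\la e_i,\mathcal L\ra$. By Proposition \ref{prop:B}(c), their solutions are exactly the Lax matrices (\ref{lax}) on the constraints. Since $H_i-H_j\in B_0$, the right action on $1\in\cN$ defines a map
\begin{equation}\label{iso}
\cA/\cI\longrightarrow\cN/J .
\end{equation}
We have just seen that it is an isomorphism on graded spaces. So it is an isomorphism of filtered right $\cA$-modules.

\medskip\noindent{\bf 4. The operators.}
The coefficients of $T_k(z-z_a)$ act on $\cN$ and commute with each other, with all $Y_\alpha$, and with the right action of $\cA$. By (\ref{iso}) they define commuting endomorphisms of $\cA/\cI$, that is, commuting elements of $\cA_{\rm red}$. The element defined by a coefficient $T$ is the class of $T\cdot1$. Its symbol is the corresponding coefficient of $\tr\mathcal L^k$, evaluated at $\mathcal L=L$.
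\end{proof}

By Theorem \ref{thm:classical}, in the elliptic and trigonometric cases the symbols of this family form a complete system on every product of orbits.

\subsection{Hamiltonian description}

Let $s=1$, $z_1=0$, and assume (\ref{extra}). Write $\tr_2r(z)=\varepsilon(z)1_N$ and $\tr_2m(z)=\mu(z)1_N$. By skew-symmetry $\varepsilon$ is odd and $\mu$ is even. Also $\varepsilon'\in\cO$, so $\varepsilon'=-\wp+{\rm const}$. We use the following identity from \cite[Section 2.3]{GSZ}:
\begin{equation}\label{trL2}
\tr L^2(z)=2N\cH-\varepsilon'(z)\tr S^2+2\varepsilon(z)\sum_ip_ih_i+2\mu(z)\sum_ih_i^2 .
\end{equation}
Put $\varphi_i=\sum_{j\ne i}\varepsilon(q_{ij})$. Since $\p_j\varphi_i=\p_i\varphi_j$, the substitution $\p_i\mapsto\p_i+\varphi_i$ is an automorphism of $\cA_{\rm red}$. It does not change symbols.

\begin{prop}\label{prop:ham}
After this automorphism, the algebra generated by the $\hat I$ contains the operator $\hat\cH$ obtained from (\ref{ham}) by replacing $p_i$ with $\p_i$ and ordering the spin variables symmetrically.
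\end{prop}

\begin{proof}
Let $\br_j$ be the coefficient of $z^j$ in $\br(z)$, viewed as the operator $X\mapsto\tr_2(\br_jX_2)$ on $\Mat_n$. The tensor $\br_0$ is antisymmetric and $\br_1$ is symmetric. For a constant matrix $X$, both $\br(z)(X)-\sum\tr(H_iX)e_i$ and $\br'(z)(X)$ lie in $B_0$. So for $v\in\cN$ we have, modulo $J$,
\begin{equation}\label{rules}
X[-1]v\equiv\Big(\ell(X)-\sum_{j\ge1}\br_j(X)[j]\Big)v,\qquad
X[-2]v\equiv\sum_{j\ge1}j\,\br_j(X)[j-1]\,v,
\end{equation}
where $\ell(X)=\sum_i\tr(H_iX)\p_i-\br_0(X)[0]$.

Let $X_\alpha,X^\alpha$ be dual bases for the trace form; we sum over $\alpha$ below. If $T$ is the constant term of $T_2(z)$, then
\[
T\cdot1=\big(X_\alpha[-1]X^\alpha[-1]+2X_\alpha[-2]X^\alpha[0]\big)\cdot1 .
\]
Apply (\ref{rules}) and commute the nonnegative modes to the right. As $[\br_1(X_\alpha),X^\alpha]=0$, we obtain
\[
T\cdot1\equiv\ell(X^\alpha)\ell(X_\alpha)+2\,\br_1(X_\alpha)X^\alpha-\rho[-1]\cdot1-\kappa(\br_1(X_\alpha),X^\alpha),
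\qquad \rho=[\br_0(X_\alpha),X^\alpha].
\]

By (\ref{extra}), $R^u(z)=P/z+r(u)P+z\,m(u)P+\dots$, and the constant term $r^{(0)}$ of $r(z)$ satisfies $r^{(0)}P=r^{(0)}$ and $\tr_2r^{(0)}=0$. Using $\tr_2\big((X\otimes Y)P\big)=XY$, we find
\[
\br_0(H_i)=0,\qquad \rho=2\sum_i\varphi_iH_i,\qquad
\kappa(\br_1(X_\alpha),X^\alpha)=-nN\sum_{i\ne j}\mu(q_{ij})+{\rm const}.
\]
In particular $\ell(H_i)=N\p_i$, and $\rho[-1]\cdot1\equiv2N\sum\p_i\circ\varphi_i$ by (\ref{rules}). Therefore
\begin{equation}\label{T}
T\cdot1\equiv N\sum_i(\p_i-\varphi_i)^2+\Theta
+N\Big(n\sum_{i\ne j}\mu(q_{ij})-\sum_i\big(\p_i(\varphi_i)+\varphi_i^2\big)\Big)+{\rm const},
\end{equation}
where $\Theta=\br_0(X^\alpha)\br_0(X_\alpha)+2\,\br_1(X_\alpha)X^\alpha$.

The large bracket in (\ref{T}) is constant. Indeed, the terms of degree zero in $u,v$ in (\ref{aybe}) give
\[
r_{12}(x)r_{13}(x+y)-r_{23}(y)r_{12}(x)+r_{13}(x+y)r_{23}(y)=m_{12}(x)+m_{23}(y)+m_{13}(x+y).
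\]
Take the trace in all three spaces. With $\varepsilon_{ij}=\varepsilon(q_{ij})$ and $\mu_{ij}=\mu(q_{ij})$, the result and its limit $y\to0$ read
\[
\varepsilon_{ij}\varepsilon_{il}+\varepsilon_{ji}\varepsilon_{jl}+\varepsilon_{li}\varepsilon_{lj}=N(\mu_{ij}+\mu_{jl}+\mu_{il}),\qquad
\varepsilon^2+\varepsilon'=2N\mu+N\mu(0).
\]
Summing over pairs and triples gives
\[
\sum_i\big(\p_i(\varphi_i)+\varphi_i^2\big)=\big(2N+N(M-2)\big)\sum_{i\ne j}\mu_{ij}+{\rm const}=n\sum_{i\ne j}\mu_{ij}+{\rm const}.
\]

Finally, $\Theta$ is the symmetric ordering of its symbol, which is the constant term of $\tr L^2(z)$ at $p=0$. By (\ref{trL2}), the automorphism takes (\ref{T}) to $2N\hat\cH$ plus a combination of $1$, $\nu^2$ and the Casimir element $X_\alpha X^\alpha$. The last two belong to the commuting algebra, since $M\nu$ and $X_\alpha X^\alpha$ come from the leading coefficients of $T_1$ and $T_2$.
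\end{proof}

\subsection{Interacting tops}

Take for $V$ the polynomials in variables $x^i_\alpha$, with $1\le i\le M$ and $1\le\alpha\le N$, and let $\hat S^{ij}_{\alpha\beta}=x^j_\beta\,\p/\p x^i_\alpha$. Then $V^0=\bigoplus_{\nu\geq0}({\rm Sym}^\nu\C^N)^{\otimes M}$. For $i\ne j$,
\[
\tfrac12\big(\hat S^{ij}_{\alpha\beta}\hat S^{ji}_{\gamma\lambda}+\hat S^{ji}_{\gamma\lambda}\hat S^{ij}_{\alpha\beta}\big)
=\hat S^{ii}_{\alpha\lambda}\hat S^{jj}_{\gamma\beta}
+\tfrac12\big(\delta_{\alpha\lambda}\hat S^{jj}_{\gamma\beta}+\delta_{\beta\gamma}\hat S^{ii}_{\alpha\lambda}\big).
\]
The last two terms contribute $\nu\varepsilon'(q_{ij})$ to the potential. So on $({\rm Sym}^\nu\C^N)^{\otimes M}$, up to a constant,
\begin{equation}\label{qtops}
\hat\cH=\frac12\sum_i\p_i^2+\frac12\sum_i\tr\big(m(0)\,\hat S^{ii}\otimes\hat S^{ii}\big)
+\sum_{i<j}\Big(\tr\big(r'(q_{ij})\,\hat S^{ii}\otimes\hat S^{jj}\big)-\nu\,\wp(q_{ij})\Big).
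\end{equation}
This is the quantum model of $M$ interacting tops. For every $\nu$, it belongs to the commuting family of Theorem \ref{thm:quantum}.

For $N=1$ the potential is the Calogero--Moser potential $-\nu(\nu+1)\wp$. For $\nu=1$ the second sum is constant and the pair potential is $r'_{ij}(q_{ij})-\wp(q_{ij})$. This is the Hamiltonian of \cite{ChM} at the coupling $g=-\hbar$, up to normalization.

\section{Examples}

\subsection{Elliptic and trigonometric models}

Let $s=1$. On a regular orbit, Theorem \ref{thm:classical} gives $n(n-1)/2+1$ independent integrals in involution. On an orbit of rank one it gives $NM$ of them, one for each degree of freedom of the $M$ particles and their tops. All of them are quantized by Theorem \ref{thm:quantum}.

For instance, take $N=2$ and the 7-vertex $R$-matrix of \cite[Section 4.2]{GSZ}, with deformation parameter $c_0$. The pair potential in (\ref{qtops}) is
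\[
-\frac{\nu+\hat S^{ii}_{11}\hat S^{jj}_{11}+\hat S^{ii}_{22}\hat S^{jj}_{22}
+\cosh q_{ij}\,\big(\hat S^{ii}_{12}\hat S^{jj}_{21}+\hat S^{ii}_{21}\hat S^{jj}_{12}\big)}{\sinh^2q_{ij}}
+c_0\cosh q_{ij}\;\hat S^{ii}_{12}\hat S^{jj}_{12}.
\]
This anisotropic model is therefore integrable for every spin $\nu/2$.

\subsection{Rational models}\label{sec:rat}

\paragraph{Yang's $R$-matrix.}
Let $R^u(z)=1/u+P/z$ with $N\ge2$ and $s=1$, and let $S$ have rank one. Simultaneous conjugation of all blocks by ${\rm GL}_N$ preserves the spectral invariants and has moment map $\sum_iS^{ii}$. If $d=\frac12\dim\cM$, the generic ${\rm GL}_N$-orbits would lie in Lagrangian level sets. This would force $\sum_iS^{ii}$ to be scalar, which is false at a generic point. So part (1) of Theorem \ref{thm:classical} does not extend to all rational $R$-matrices.

There is, however, a simple sufficient condition.

\begin{prop}\label{prop:rat}
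Let $R$ be rational and satisfy (\ref{extra}). Suppose that at some point of $\Sigma$ the eigenvalues of the traceless part $A$ of $L(z)$ have distinct limits as $z\to\infty$. Then $d=\frac12\dim\cM$.
\end{prop}

\begin{proof}
Since $e$ is scalar and $\tr B\subset\cO$, we have $A\in B$, and its characteristic polynomial has coefficients in $\cO$. The hypothesis says that its roots at the cusp $x$ are distinct. This then holds on a generic level manifold $F$. By Hensel's lemma, the spectral projectors $\pi_l$ of $A$ lie in $\Lambda_x$.

The element $\xi=\sum_l(\nabla\pi_l)\pi_l\in\Lambda_x$ satisfies $[\xi,\pi_l]=\nabla\pi_l$, and hence $[\xi,A]=\nabla A$. So $\Omega=\tr(\xi\nabla'A)$ has no residue at $x$, because $\Lambda_x$ is isotropic. By (\ref{residues}), $F$ is isotropic.
\end{proof}

\paragraph{The 11-vertex $R$-matrix.}
For this ${\rm gl}_2$ matrix \cite[Section 4.3]{GSZ}, the Lax matrix of a single top is
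\[
\tr_2\big(r(z)(1\otimes S)\big)=\frac Sz+\begin{pmatrix}-zS_{12}&0\\ z(S_{22}-S_{11})-z^3S_{12}&zS_{12}\end{pmatrix}.
\]
Its eigenvalues tend to $\pm\lambda(S)$ as $z\to\infty$, where $\lambda(S)^2=2S_{12}(S_{22}-S_{11})$.

For $M$ tops, consider the image of $A$ in $\Gamma/t\Gamma$ at the cusp. When all differences $p_i-p_j$ are large, its eigenvalues are $p_i\pm\lambda(S^{ii})+o(1)$, up to a common shift. On an orbit of rank one, all $\lambda(S^{ii})$ are nonzero at a generic point of $\Sigma$. So Proposition \ref{prop:rat} applies: the 11-vertex interacting tops are Liouville integrable, and Theorem \ref{thm:quantum} quantizes a complete set of their integrals.

\section{Discussion}

Three questions remain outside these results. First, for a general rational $R$-matrix we have not quantized the additional integrals of Theorem \ref{thm:classical}(2), nor selected from them a complete family in involution. Second, we have kept the constraints (\ref{constr}). Whether the model can be integrable for unequal $h_i$, a question raised in \cite{GSZ}, is not decided here.

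Third, the coupling in (\ref{qtops}) is fixed by the spin. The Hamiltonians of \cite{ChM} have spins in $\C^N$ but a free coupling constant, which is what the freezing procedure for spin chains uses. Neither family contains the other.

It would also be natural to look for an analogue of the algebra $B$ for the $BC$ models of \cite{DZ}, where the boundary $K$-matrix should give it an involution.

\section{Appendix: isospectral families of matrices}

Let $\mathbb F$ be a field of characteristic zero with derivations $\delta,\delta'$. Let $\nabla,\nabla'$ be derivations of $\Mat_n(\mathbb F)$ extending them. In any basis
\[
\nabla=\delta+\ad\gamma,\qquad \nabla'=\delta'+\ad\gamma',
\]
where $\delta,\delta'$ act entrywise. Let $A$ be a matrix whose eigenvalues lie in $\mathbb F$ and are killed by $\delta$ and $\delta'$.

In a Jordan basis $\delta A=\delta'A=0$. So there are $\xi,\xi'$ with $\nabla A=[\xi,A]$ and $\nabla'A=[\xi',A]$. These equations are linear, so they can be solved over any subfield over which they are defined. The quantity
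\[
\Omega(A)=\tr\big(A[\xi,\xi']\big)=\tr(\xi\nabla'A)=-\tr(\xi'\nabla A)
\]
does not depend on the choice of $\xi,\xi'$. It does not change if a constant scalar is added to $A$. For any $\eta,\eta'$ we have
\begin{equation}\label{Psi}
\begin{gathered}
\Omega(A)=\Psi(\eta,\eta')+\tr\big(A[\xi-\eta,\xi'-\eta']\big),\\
\Psi(\eta,\eta'):=\tr(\eta\nabla'A)-\tr(\eta'\nabla A)-\tr\big(A[\eta,\eta']\big).
\end{gathered}
\end{equation}
The next lemma is a form of the known isotropy of the intersection of an adjoint orbit with a Borel subalgebra; see \cite[Section 3.3]{CG}.

\begin{lemma}\label{lem:tri}
If $A$ is upper triangular in the chosen basis, then $\Omega(A)=\Psi(\gamma,\gamma')$.
\end{lemma}

\begin{proof}
By (\ref{Psi}), the difference of the two sides is $\Omega(A)$ computed for the entrywise derivations. So we may assume $\gamma=\gamma'=0$, and must show that $\Omega(A)=0$.

Let $\lambda_1,\lambda_2,\dots$ be the roots of the minimal polynomial of $A$, listed with multiplicity. Put $V_j=\ker\big((A-\lambda_1)\cdots(A-\lambda_j)\big)$, and let $\mathfrak p$ be the stabilizer of this flag. As $A$ acts by a scalar on each $V_j/V_{j-1}$, we have $\tr(A[\mathfrak p,\mathfrak p])=0$. In a Jordan basis the $V_j$ are coordinate subspaces. So we can choose $\xi,\xi'$ such that $\nabla-\ad\xi$ and $\nabla'-\ad\xi'$ preserve $\mathfrak p$.

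Any two flags have a common adapted basis. Hence an upper triangular change of basis also makes the $V_j$ coordinate subspaces. In this basis $\nabla=\delta+\ad\eta$ and $\nabla'=\delta'+\ad\eta'$ with $\eta,\eta'$ upper triangular, and $\delta,\delta'$ preserve $\mathfrak p$. Then $\xi-\eta$ and $\xi'-\eta'$ normalize $\mathfrak p$, and so belong to it.

By (\ref{Psi}), $\Omega(A)=\Psi(\eta,\eta')$. This is zero, since $A,\eta,\eta'$ are upper triangular and $\nabla A,\nabla'A$ are strictly upper triangular.
\end{proof}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(i)] Let $\mathfrak o$ be a discrete valuation ring with fraction field $\mathbb F$, preserved by $\delta,\delta'$. If $A,\gamma,\gamma'\in\Mat_n(\mathfrak o)$, then $\Omega(A)\in\mathfrak o$. If $\delta,\delta'$ also preserve the maximal ideal $\mathfrak m$, then $\Omega(A)\bmod\mathfrak m=\Omega(A\bmod\mathfrak m)$.
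\item[(ii)] If $A,\gamma,\gamma'$ are block upper triangular with the same block sizes, then $\Omega(A)$ is the sum of the values of $\Omega$ on the diagonal blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Make $A$ upper triangular by a change of basis $g$. In (i) we can take $g\in{\rm GL}_n(\mathfrak o)$, and in (ii) we can take $g$ block diagonal. The new matrix $g^{-1}\gamma g+g^{-1}\delta g$ is again integral, respectively block triangular, and the same holds for $\gamma'$. Now apply Lemma \ref{lem:tri} to $A$, and also to its reduction or to its diagonal blocks.
\end{proof}

\end{document}
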